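\documentclass[aps,pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\rRe}{\operatorname{Re}}
\newcommand{\rIm}{\operatorname{Im}}

\begin{document}

\title{Exact avalanche duration exponent of forced oscillators on large-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the crackling noise duration exponent of the Shinomoto--Kuramoto
model, for which simulations on connectomes gave force dependent values
$2<\tau_t<2.8$. We treat the noiseless model with Gaussian self-frequencies
and random initial phases, at any coupling and any nonzero force, on weighted
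directed graphs of diverging degree. Taking the large size limit before the
steady state limit, we prove that the sample averaged duration histogram decays
as $\Delta^{-\tau_t}(\ln\Delta)^{-1/2}$, with
$\tau_t=2+\sigma_t^2/\sigma_q^2$. Here $\sigma_t^2$ and $\sigma_q^2$ are the
temporal and the sample-to-sample variances of the order parameter. We obtain
both of them, and the amplitude of the tail, explicitly. The power law does not
require criticality: every exponent above 2 occurs at each subcritical
coupling. It is produced by the use of one threshold for all samples. If each
sample is thresholded at its own mean, the tail decays faster than any power.
\end{abstract}

\maketitle

\section{Introduction}

Power-law (PL) distributed avalanches of neural activity~\cite{BP} are a main
argument for the view that the brain works near a critical point. The measured
exponents, however, vary between systems and conditions. In statistical physics,
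continuously varying exponents are a signature of a Griffiths phase (GP), which
is generated by rare regions of a heterogeneous medium. This explanation has been
developed for modular brain networks~\cite{MM} and for oscillators coupled on
them~\cite{VMM,OK,BVBM}.

PLs can also arise far from any transition. In neural models they have been
obtained from common or slowly varying inputs~\cite{TD,PS} and from quasi-static
latent variables~\cite{MNS}. The trap model of glasses~\cite{Bouchaud} is the
classical example in which a mixture of exponential lifetimes has a PL tail with
a tunable exponent.

\'Odor, Papp, Deng and Kelling~\cite{OPDK} simulated the Shinomoto--Kuramoto (SK)
model~\cite{SK} on fruit-fly and human connectomes. They defined avalanches as
excursions of the order parameter above its sample and time average, and found PL
duration tails with force dependent exponents $2<\tau_t<2.8$. Weak annealed noise
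made no visible difference. They suggested GP effects or quasi-criticality as
possible causes. We know of no derivation of these exponents.

On the analytical side, finite size fluctuations of the globally coupled Kuramoto
model were studied by Daido~\cite{Daido}, and the difference between temporal and
sample-to-sample fluctuations was emphasized in~\cite{HCTP}. Omel'chenko and
Gottwald~\cite{OG} computed the temporal covariance by assuming Gaussian
statistics and neglecting the feedback of the fluctuations. Central limit theorems
over finite times go back to Braun and Hepp~\cite{BH}. For diffusions on graphs,
Shkolnikov and Yeung~\cite{SY} proved one about the mean-field value. It covers
coupling matrices with nearly unit column sums and entries $o(N^{-1/2})$.

The closest mathematical result on durations is due to Feldheim, Feldheim and
Muirhead~\cite{FFM}. They consider a stationary Gaussian process whose spectrum has
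an atom at zero and no singular continuous part. They show that it stays positive
for a time $\Delta$ with probability $\Delta^{-\kappa+o(1)}$, where $\kappa$ is
the mass of the absolutely continuous spectrum divided by that of the atom.

Here we show that the order parameter of the SK model becomes a process of this
kind, with the atom supplied by the quenched self-frequencies. We compute its
spectrum, including the feedback through the graph. We then determine the duration
distribution with its amplitude and logarithmic factor, which the estimate
of~\cite{FFM} does not resolve. This gives an exact formula for $\tau_t$ and
identifies the origin of the PL. All results are analytical, and no simulations
were performed.

\section{Models and methods}

This Section defines the model and its avalanches, the class of graphs, and the
single oscillator quantities in which the results are expressed.

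\subsection{The Shinomoto--Kuramoto model}\label{sec:model}

The phases of $N$ oscillators obey
\begin{equation}\label{model}
\dot\theta_j=\omega_j+K\sum_kW_{jk}\sin(\theta_k-\theta_j)-F\sin\theta_j ,
\qquad K\ge0,\quad F>0 .
\end{equation}
This is the model of~\cite{OPDK} without annealed noise. The sign of the force has
been reversed by shifting all phases by $\pi$. The $\omega_j$ have the density
$g(\omega)=e^{-\omega^2/2}/\sqrt{2\pi}$, the $\theta_j(0)$ are uniform on the
circle, and all these variables are independent. A \emph{sample} is one draw of
them, and $\av{\cdot}$ is the sample average. The order parameter and its scaled
fluctuation are
\begin{equation}
Z(t)=\frac1N\sum_je^{i\theta_j(t)},\qquad R(t)=|Z(t)|,\qquad
Y_N(t)=\sqrt N\,[R(t)-\av{R(t)}] .
\end{equation}

An \emph{avalanche} is a maximal time interval on which $R(t)>\av{R(t)}$. The
threshold is thus common to all samples, as is the averaged threshold described
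in~\cite{OPDK}. Let $\cN_{N,t_0}(\Delta)$ be the mean number of avalanches that
start in $[t_0,t_0+1]$ and last longer than $\Delta$.

By the \emph{steady state limit} we mean $N\to\infty$ followed by $t_0\to\infty$.
A quantity converges in this limit if its upper and lower limits in $N$ tend to the
same value as $t_0\to\infty$. If $\cN_{N,t_0}$ converges to $\cN$, then the duration
$D$ of an avalanche drawn from the pooled samples has the distribution
\begin{equation}\label{pooled}
\Prob(D>\Delta)=\cN(\Delta)/\cN(0^+).
\end{equation}

\subsection{Large-degree graphs}

The weights are non-negative and normalized by $\sum_kW_{jk}=1$, as
in~\cite{OPDK}. They need not be symmetric. Let $\one$ be the vector of ones and put
$b^{(n)}=(W^{\mathsf T})^n\one$. The entry $b^{(n)}_k$ is the total influence of
node $k$ along paths of length $n$. We consider sequences of graphs with three
properties:
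\begin{itemize}
\item[(G1)] $\delta=\max_{j,k}W_{jk}\to0$ as $N\to\infty$, at any rate;
\item[(G2)] $\sup_{N,n}N^{-1}\sum_k(b^{(n)}_k)^p<\infty$ for some $p>2$;
\item[(G3)] the limits $\Lambda_{mn}=\lim_{N\to\infty}N^{-1}\,b^{(m)}\cdot b^{(n)}$ exist.
\end{itemize}
Given (G2), property (G3) always holds along a subsequence. Property (G2) is
automatic for \emph{balanced} graphs, whose column sums also equal one. For an
undirected graph with node strengths $s_k$ we have $\sum_js_jW_{jk}=s_k$, hence
$b^{(n)}_k\le s_k/s_{\min}$. It then suffices that $s_k/s_{\min}$ has a bounded
$p$th moment. No spectral gap is needed, so modular, hierarchical and spatial
graphs are allowed, as are fat-tailed strength distributions.

The graph will enter only through the function
\begin{equation}\label{Lambda}
\Lambda(\zeta)=\sum_{m,n\ge0}\Lambda_{mn}\zeta^m\bar\zeta^{\,n}
=\lim_{N\to\infty}\frac1N\big\|(I-\zeta W^{\mathsf T})^{-1}\one\big\|^2,
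\qquad|\zeta|<1 .
\end{equation}
The entries of $(I-\zeta W^{\mathsf T})^{-1}\one$ have mean $1/(1-\zeta)$, and the
$\Lambda_{mn}$ are bounded and non-negative. Therefore
\begin{equation}\label{Lbounds}
|1-\zeta|^{-2}\le\Lambda(\zeta)\le\Lambda(|\zeta|)\le C(1-|\zeta|)^{-2}.
\end{equation}
For balanced graphs the first inequality is an equality.

\subsection{Local dynamics in a constant field}

An oscillator obeying $\dot\phi=\omega-h\sin\phi$ is locked if $|\omega|<h$ and
drifts if $|\omega|>h$. For the drifting ones we write
\begin{equation}
\Omega=\sqrt{\omega^2-h^2},\qquad a=\frac{h}{|\omega|+\Omega}.
\end{equation}
The time average of $\cos\phi$ equals $\sqrt{1-\omega^2/h^2}$ for a locked
oscillator and zero for a drifting one. Its mean and variance over $\omega$ are
\begin{align}
\rho(h)&=h\int_{-1}^1g(hx)\sqrt{1-x^2}\,dx
=\sqrt{\frac\pi8}\,h\,e^{-h^2/4}\big[I_0(h^2/4)+I_1(h^2/4)\big],\label{rho}\\
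v_q(h)&=h^{-2}\big[2hg(h)+(h^2-1)\operatorname{erf}(h/\sqrt2)\big]-\rho(h)^2>0,\label{vq}
\end{align}
where $I_0$ and $I_1$ are modified Bessel functions.

The drifting oscillators give $\cos\phi$ the one-sided power spectrum
\begin{equation}\label{S}
S(\nu)=\sum_{n\ge1}\frac1n\,w_n\!\Big(\frac\nu n\Big),\qquad
w_n(\Omega)=g(\omega)\frac{\Omega}{\omega}(1-a^2)^2a^{2n-2},\qquad
\omega=\sqrt{\Omega^2+h^2}.
\end{equation}
Up to notation, this is the feedback-free spectrum of~\cite{OG}. Its total mass is
\begin{equation}\label{vt}
v_t(h)=\int_h^\infty g(\omega)(1-a^2)\,d\omega
=h^{-2}\big[e^{-h^2/2}-2hg(h)+(h^2-1)\operatorname{erfc}(h/\sqrt2)\big].
\end{equation}
Finally, the response of the mean of $\cos\phi$ to a small pulse of the field,
after a lag $u$, is
\begin{equation}\label{chi}
\chi_h(u)=\int_{-h}^hg(\omega)\frac{\omega^2}{h^2}e^{-u\sqrt{h^2-\omega^2}}d\omega
+2\int_h^\infty g(\omega)\frac{a\omega}{h}\cos(\Omega u)\,d\omega .
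\end{equation}
We write $\hat\chi(\nu)=\int_0^\infty\chi_h(u)e^{-i\nu u}du$. Formulas (\ref{S}) and
(\ref{chi}) are derived in Appendix~\ref{app:mf}.

\section{Force driven fluctuations and avalanches}

We first describe the steady state of the order parameter and its fluctuations.
From these we obtain the duration distribution, and then we examine how its
exponent depends on the parameters.

\subsection{Global order parameter}

The mean-field dynamics is that of one oscillator, with Gaussian $\omega$ and
uniform $\phi(0)$, in a self-consistent field:
\begin{equation}\label{mf}
\dot\phi=\omega-H(t)\sin\phi,\qquad H(t)=F+Kr(t),\qquad r(t)=\av{\cos\phi(t)} .
\end{equation}
The usual Picard iteration gives a unique solution. The reflection
$(\omega,\phi)\to(-\omega,-\phi)$ gives $\av{\sin\phi}=0$.

\begin{proposition}\label{prop:mf}
The field $H(t)$ increases, exponentially fast, to the unique positive root of
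\begin{equation}\label{sc}
h=F+K\rho(h).
\end{equation}
Moreover $0\le\chi_h(u)\le Ce^{-u}$, and
\begin{equation}\label{q}
|K\hat\chi(\nu)|\le q:=K\hat\chi(0)=K\rho'(h)\le1-F/h<1 .
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:mf}. From now on $h$ denotes this root. By
(\ref{q}), the feedback is stable on every graph and at every coupling.

\begin{theorem}\label{thm:clt}
Assume (G1)--(G3). In the steady state limit $Y_N(t_0+t)$ converges in
distribution, as a continuous function on any bounded interval, to
\begin{equation}\label{limit}
Y(t)=\xi+X(t).
\end{equation}
Here $\xi$ is a centered Gaussian variable that does not depend on time. The
process $X$ is centered, stationary, Gaussian and independent of $\xi$, with
one-sided spectrum $S(\nu)\Lambda(K\hat\chi(\nu))$. Their variances are
\begin{equation}\label{sigmas}
\sigma_q^2=v_q(h)\,\Lambda(q),\qquad
\sigma_t^2=\int_0^\infty S(\nu)\,\Lambda\big(K\hat\chi(\nu)\big)\,d\nu .
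\end{equation}
The paths of $X$ are continuously differentiable, and $\av{X(0)X(t)}=O(1/t)$.
\end{theorem}

The proof is in Appendices~\ref{app:clt} and \ref{app:ss}. The offset $\xi$ is the
time average of $Y$, so it describes the variation from sample to sample. It
matters because it enters $R$ at the same order, $N^{-1/2}$, as the temporal
fluctuations. By Rice's formula~\cite{LLR}, $X$ crosses zero upwards at the rate
\begin{equation}
f_0=\frac1{2\pi\sigma_t}
\Big[\int_0^\infty\nu^2S(\nu)\Lambda\big(K\hat\chi(\nu)\big)\,d\nu\Big]^{1/2}.
\end{equation}

\subsection{Avalanche durations}\label{sec:dur}

\begin{theorem}\label{thm:main}
Assume (G1)--(G3), $K\ge0$ and $F>0$, and let $\kappa=\sigma_t^2/\sigma_q^2$. In the
steady state limit $\cN_{N,t_0}$ converges to a bounded non-increasing function
$\cN$, at each of its continuity points $\Delta>0$. As $\Delta\to\infty$,
\begin{equation}\label{tail}
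\Prob(D>\Delta)\sim\Gamma(1+\kappa)\sqrt{\frac{1+\kappa}{4\pi\ln\Delta}}\;
(f_0\Delta)^{-1-\kappa}.
\end{equation}
Consequently the logarithmically binned duration density decays as
$\Delta^{-\tau_t}(\ln\Delta)^{-1/2}$, with
\begin{equation}\label{tau}
\tau_t=2+\frac{\sigma_t^2}{\sigma_q^2}
=2+\frac{1}{v_q(h)\,\Lambda(q)}\int_0^\infty S(\nu)\,
\Lambda\big(K\hat\chi(\nu)\big)\,d\nu .
\end{equation}
\end{theorem}

The mechanism resembles that of the trap model~\cite{Bouchaud}. A sample with a
large offset $\xi$ stays above the threshold for times of order
$e^{\xi^2/2\sigma_t^2}$, and such samples have a weight of order
$e^{-\xi^2/2\sigma_q^2}$. The proof below makes this balance exact.

\begin{proof}
\emph{Step 1: passage to the limit.} Let $\cN(\Delta)$ be the rate at which $Y$
starts positive excursions longer than $\Delta$. Rice's formula gives
\begin{equation}\label{N0}
\cN(0^+)=f_0\sqrt{\kappa/(1+\kappa)} .
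\end{equation}
Almost surely $Y$ has finitely many zeros in a bounded interval, none of them
tangential~\cite[Ch.~7]{LLR}, and $Y(0),Y(1)\ne0$. If $\cN$ is continuous at
$\Delta$, then almost surely no positive excursion has length exactly $\Delta$.

At such a path, the number of excursions that start in $[0,1]$ and last longer than
$\Delta$ is unchanged by small uniform perturbations on $[0,2+\Delta]$. This number
never exceeds $1+1/\Delta$. Theorem~\ref{thm:clt} therefore gives
$\cN_{N,t_0}(\Delta)\to\cN(\Delta)$.

\emph{Step 2: the maximum.} Put
\begin{equation*}
M_\Delta=\max_{0\le t\le\Delta}\frac{-X(t)}{\sigma_t},\qquad
\ell=\sqrt{2\ln\Delta},\qquad \beta=\ell+\frac{\ln f_0}{\ell},\qquad
x_\Delta=\ell\,(M_\Delta-\beta).
\end{equation*}
We use the classical limit theorem for maxima~\cite[Thm.~8.2.7]{LLR}. It applies to
a stationary Gaussian process with finite second spectral moment and covariance
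$o(1/\ln t)$, and it states that
\begin{equation}\label{gumbel}
\Psi_\Delta(x):=\Prob(x_\Delta\le x)\to\exp(-e^{-x}).
\end{equation}

We also need a uniform bound on the lower tail. The event $\{x_\Delta\le x\}$ is
jointly convex in the path and in $x$. Marginals of log-concave functions are
log-concave~\cite{Prekopa}. Applying this on finite time grids and refining them
shows that $\ln\Psi_\Delta$ is concave.

Given $A>0$, choose $x_1$ with $e^{-x_1}-e^{-x_1-1}>A$. By (\ref{gumbel}),
$\ln\Psi_\Delta(x_1+1)-\ln\Psi_\Delta(x_1)>A$ for large $\Delta$. Concavity then
gives $\ln\Psi_\Delta(x)\le A(x-x_1)$ for $x\le x_1$. For $x>x_1$ this bound is
trivial. Hence, for every $A>0$ and all sufficiently large $\Delta$,
\begin{equation}\label{lower}
\Psi_\Delta(x)\le C_Ae^{Ax}\qquad\text{for all }x .
\end{equation}

\emph{Step 3: persistence.} Let $Q(\Delta)$ be the probability that $Y>0$ throughout
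$[0,\Delta]$, and let $\bar\Phi$ be the standard normal tail. Since $\xi$ is
independent of $X$,
\begin{equation}
Q(\Delta)=\Prob(\xi>\sigma_tM_\Delta)
=\big\langle\bar\Phi\big(\sqrt\kappa\,(\beta+x_\Delta/\ell)\big)\big\rangle .
\end{equation}
The function $-\bar\Phi'(y)/\bar\Phi(y)$ is increasing and asymptotic to $y$, and
$\beta/\ell\to1$. Therefore the ratio
$\bar\Phi(\sqrt\kappa(\beta+x/\ell))/\bar\Phi(\sqrt\kappa\beta)$ tends to
$e^{-\kappa x}$, locally uniformly in $x$. For large $\Delta$ it is at most
$\max(1,e^{-2\kappa x})$.

By (\ref{lower}) with $A>2\kappa$, this ratio evaluated at $x_\Delta$ is uniformly
integrable. The mean of $e^{-\kappa x}$ under the law (\ref{gumbel}) is
$\Gamma(1+\kappa)$. Using $\beta^2/2=\ln(f_0\Delta)+o(1)$, we get
\begin{equation}\label{Q}
Q(\Delta)\sim\Gamma(1+\kappa)\,\bar\Phi(\sqrt\kappa\beta)
\sim\frac{\Gamma(1+\kappa)}{\sqrt{4\pi\kappa\ln\Delta}}\,(f_0\Delta)^{-\kappa}.
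\end{equation}

\emph{Step 4: durations.} As $Q\to0$, all positive excursions are finite. The event
defining $Q(\Delta)$ occurs when an excursion starts at some time $-u<0$ and lasts
longer than $u+\Delta$. At most one excursion can do so. Stationarity then gives
\begin{equation}\label{QN}
Q(\Delta)=\int_\Delta^\infty\cN(u)\,du .
\end{equation}
The function $\cN$ is monotone, and $Q$ is regularly varying with index $-\kappa$.
By the monotone density theorem~\cite[Sec.~1.7.3]{BGT},
$\cN(\Delta)\sim\kappa Q(\Delta)/\Delta$. Division by (\ref{N0}) gives (\ref{tail}).
A bin $(\Delta,c\Delta]$ has probability asymptotic to
$(1-c^{-1-\kappa})\Prob(D>\Delta)$. Dividing by its width gives (\ref{tau}).
\end{proof}

It was observed in~\cite{OPDK} that moving the threshold within the fluctuation
range leaves the scaling unchanged. The proof explains this. Raising the threshold
by $y/\sqrt N$ replaces $\beta$ by $\beta+y/\sigma_t$ in the middle expression of
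(\ref{Q}). This multiplies $Q$ by the slowly varying factor
$\exp(-\kappa y\ell/\sigma_t-\kappa y^2/2\sigma_t^2)$, so $\tau_t$ stays the same.

\subsection{Dependence on the force and on the graph}

Let $K_c=\sqrt{8/\pi}$ be the mean-field critical coupling of the unforced model.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] On every graph sequence satisfying (G1)--(G3),
\begin{equation}\label{bound}
2<\tau_t\le2+v_t(h)/v_q(h),
\end{equation}
with equality on the right for $K=0$.
\item[(ii)] For fixed $K<K_c$ the exponent is continuous in $F$. It is of order
$1/F$ as $F\to0$ and tends to $2$ as $F\to\infty$. Hence it takes every value above
$2$.
\item[(iii)] On balanced graphs at $K=K_c$, $\tau_t=2+O(F^{2/3})$ as $F\to0$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) By (\ref{Lbounds}) and (\ref{q}), $0<\Lambda(K\hat\chi)\le\Lambda(q)$. For $K=0$
both equal one.

(ii) The root $h$ is continuous in $F$. The function $\hat\chi$ is continuous in
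$h$ by (\ref{chi}) and the bound $\chi_h\le Ce^{-u}$, which is locally uniform in
$h$. The density $S$ and its mass are continuous in $h$ as well. This gives the
continuity of (\ref{tau}).

Since $\rho(h)\le h/K_c$, we have $F\le h\le F/(1-K/K_c)$ and $q\le K/K_c$. By
(\ref{Lbounds}), $\kappa$ lies between two constant multiples of $v_t/v_q$. As
$h\to0$, $v_t\to1/2$ and $v_q\sim4g(0)h/3$. As $h\to\infty$, $h^4v_q$ tends to the
variance of $\omega^2/2$, while $v_t\le\frac12\operatorname{erfc}(h/\sqrt2)$.

(iii) Expanding (\ref{rho}) gives $F\sim h^3/8$ and $1-q\sim3h^2/8$. Thus
$\sigma_q^2$ is of order $h^{-3}$.

As $h\to0$, $\chi_h(u)\to\frac12e^{-u^2/2}$ under the bound $Ce^{-u}$. Hence
$K_c\rRe\hat\chi(\nu)\to e^{-\nu^2/2}$ uniformly. Also $-\rIm\hat\chi(\nu)/\nu$
converges uniformly on $(0,1]$ to a function bounded away from zero. It follows that
$|1-K_c\hat\chi(\nu)|\ge c\min(\nu,1)$ for small $h$.

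Next, $(1-a^2)^2a^{2n-2}\le4/(n+1)^2$ and $1-a^2=2a\Omega/h$. These give
$S(\nu)\le C\min(1,\nu^3/h^3)$. Together with $v_t\le1/2$, we obtain
$\sigma_t^2\le C/h$. Therefore $\kappa=O(h^2)=O(F^{2/3})$.
\end{proof}

All balanced graphs have the same exponent as the complete graph, whatever their
modular structure or dimension. Unequal node influence does change it. For example,
take $W_{jk}=d_k/\sum_ld_l$, where the $d_k$ have relative variance $\eta$. Then
$\Lambda(\zeta)=(1+\eta|\zeta|^2)/|1-\zeta|^2$. Since $|K\hat\chi|\le q$, increasing
$\eta$ moves $\tau_t$ towards $2$.

The closed forms can be compared with the published simulations. In~\cite{OPDK}
the transition was located by the half value of $R$. Equation (\ref{rho}) gives
$\rho=1/2$ at $h\simeq0.874$, that is, at $F\simeq0.874-K/2$. This is $0.22$ for
$K=1.3$ and $0.37$ for $K=1$. The reported values are $0.22$ for the fruit-fly at
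$K=1.3$ and $0.4$ for the human connectomes at $K=1$.

At this field $v_t\simeq0.152$ and $v_q\simeq0.182$. The bound (\ref{bound}) then
reads $2<\tau_t<2.84$ on every admissible graph, to be compared with the reported
range $2<\tau_t<2.8$. This is only a consistency check, because the reported fits
cover several forces, finite graphs and finite time windows.

\section{Avalanches without a common threshold}

We now let each sample set its own threshold, by averaging over a window of length
$t_{\rm av}$:
\begin{equation}\label{own}
T(t)=\av{R(t)}+\frac1{t_{\rm av}}\int_{t_0}^{t_0+t_{\rm av}}
\big[R(t')-\av{R(t')}\big]\,dt' .
\end{equation}
When $\av{R}$ is constant, this is just the time average of the sample's own $R$.

\begin{theorem}\label{thm:own}
Use the threshold (\ref{own}), and take the steady state limit followed by
$t_{\rm av}\to\infty$. The rate of avalanches longer than $\Delta$ then decays faster
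than any power of $\Delta$. The same holds for the excursions of (\ref{limit}) at any
fixed value of $\xi$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:clt}, $\sqrt N(R-T)$ converges to
$X(t)-t_{\rm av}^{-1}\int_0^{t_{\rm av}}X$. The last term tends to zero in mean square,
because the covariance of $X$ decays. By Step 1 above, the limiting avalanches are
the positive excursions of $X$. This is the case $\xi=0$ of the second claim.

For fixed $\xi$ and any $A$, the bound (\ref{lower}) gives
\begin{equation*}
Q(\Delta)\le\Psi_\Delta\big(\ell(\xi/\sigma_t-\beta)\big)\le\Delta^{-2A+o(1)} .
\end{equation*}
Finally, (\ref{QN}) and monotonicity give $\cN(\Delta)\le2Q(\Delta/2)/\Delta$.
\end{proof}

\section{Conclusions}

For the noiseless SK model on graphs of diverging degree, we have proved that the
pooled avalanche durations have the exponent $\tau_t=2+\sigma_t^2/\sigma_q^2$. We
have also computed this ratio in terms of the force, the coupling and the graph. The
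result accounts for three features reported in~\cite{OPDK}: the lower limit $2$, the
continuous dependence on the force, and the insensitivity to the threshold.

In this class of graphs, a non-universal PL tail is evidence neither of criticality
nor of a GP. It is present even for uncoupled oscillators. The rare objects that
produce it are whole samples whose mean order parameter lies above the common
threshold.

Two tests on connectome data follow. The two variances can be measured without
detecting any avalanche, and their ratio predicts $\tau_t$. In a fit over a finite
range the factor $(\ln\Delta)^{-1/2}$ should be included. Alternatively, the same
time series can be thresholded at their own means, which removes the PL derived here.

The theorems have a definite scope. The limit $N\to\infty$ is taken first, and we
have not estimated the range of durations over which (\ref{tail}) holds at a given
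$N$. A real connectome is a finite graph with some large weights, so we do not exclude
additional rare-region effects on it. Annealed noise and the unforced case $F=0$ are
not treated.

\appendix

\section{Mean-field dynamics}\label{app:mf}

Define the response kernel and the associated Volterra operator by
\begin{equation}\label{resp}
\chi(t,t')=\av{\sin\phi(t)\,J(t,t')\sin\phi(t')},\qquad
J(t,t')=e^{-\int_{t'}^tH\cos\phi},\qquad
(\cK f)(t)=K\int_0^t\chi(t,t')f(t')\,dt' .
\end{equation}
The kernel $\chi(t,t')$ is the functional derivative of $\av{\cos\phi(t)}$ with respect
to $H(t')$.

The variable $e^{i\phi}$ obeys a Riccati equation, whose flow consists of M\"obius maps
of the unit disk~\cite{OA,MMS}. By the mean value property, its average $z$ over the
uniform initial phase solves the same equation, started at zero:
\begin{equation}\label{ric}
\dot z=-sz+\tfrac12H(1-z^2),\qquad z(0)=0,\qquad s=-i\omega .
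\end{equation}
Thus $r=\int g\,z\,d\omega$. Linearizing (\ref{ric}) gives
\begin{equation}\label{G}
\chi(t,t')=\int g(\omega)\,G(t,t';-i\omega)\,d\omega,\qquad
G(t,t';s)=\tfrac12\big[1-z(t')^2\big]\,e^{-\int_{t'}^t(s+Hz)} .
\end{equation}
For $\rRe s\ge0$ we have
$\partial_t|z|^2=-2|z|^2\rRe s+H(1-|z|^2)\rRe z$, so $|z|<1$. Hence $z$ and $G$ are
bounded analytic functions of $s$ in the right half-plane, continuous up to its
boundary.

\subsection{Decay and positivity of the response}

Since $|H|\le F+K$ and $g$ is entire, we may shift the contour to
$\rRe s=\gamma:=F+K+1$. There $|g|$ is multiplied by $e^{\gamma^2/2}$, and
$|G|\le e^{-(t-t')}$. Therefore
\begin{equation}\label{decay}
|\chi(t,t')|+|\partial_t\chi(t,t')|\le Ce^{-(t-t')} .
\end{equation}

To prove $\chi\ge0$ we use three standard facts~\cite[Chs.~1, 3 and 6]{SSV}.
\begin{itemize}
\item A positive function on $(0,\infty)$ is a Bernstein function if it extends
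analytically to $\mathbb C\setminus(-\infty,0]$ and maps the upper half-plane into
itself.
\item If $f>0$ is a Bernstein function, then $1/f$ and $e^{-f}$ are completely
monotone. Products of completely monotone functions are completely monotone.
\item A completely monotone function is the Laplace transform of a unique
non-negative measure.
\end{itemize}

Put $\lambda=s^2$ and $A_\pm=s\,[(1-z)/(1+z)]^{\pm1}$. These functions are analytic in
$\lambda\in\mathbb C\setminus(-\infty,0]$ and positive for $\lambda>0$. By (\ref{ric}),
\begin{equation}
\dot A_\pm=\tfrac12(\lambda-A_\pm^2)\mp HA_\pm,\qquad A_\pm(0)=\sqrt\lambda .
\end{equation}
The imaginary part obeys
$\partial_t\rIm A_\pm=\frac12\rIm\lambda-(\rRe A_\pm\pm H)\rIm A_\pm$. It therefore stays
positive when $\rIm\lambda>0$. So $A_\pm$ are Bernstein functions of $\lambda$, and so are
their sums and time integrals.

Equation (\ref{ric}) also gives $\partial_t\ln(1-z^2)=2sz^2/(1-z^2)-Hz$. Using this
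together with $A_++A_-=2s(1+z^2)/(1-z^2)$, we rewrite (\ref{G}) as
\begin{equation}
\frac{G(t,t';\sqrt\lambda)}{\sqrt\lambda}
=\frac{2}{A_+(t)+A_-(t)+2\sqrt\lambda}\,
\exp\Big[-\frac12\int_{t'}^t(A_++A_-)\Big].
\end{equation}
The right side is completely monotone.

Now let $E(x)=\pi^{-1}\int e^{-x\omega^2}G(t,t';-i\omega)\,d\omega$. This function is
continuous for $x>0$ and bounded by $Cx^{-1/2}$. Poisson's formula for the half-plane
gives
\begin{equation}
\int_0^\infty e^{-\lambda x}E(x)\,dx
=\frac1\pi\int\frac{G(t,t';-i\omega)}{\lambda+\omega^2}\,d\omega
=\frac{G(t,t';\sqrt\lambda)}{\sqrt\lambda}.
\end{equation}
Hence $E\ge0$, and in particular $\chi(t,t')=\sqrt{\pi/2}\,E(1/2)\ge0$.

\subsection{Proof of Proposition~\ref{prop:mf}}

Differentiate (\ref{ric}) in time, use $\dot z(0)=F/2$, and integrate over $\omega$. This
gives
\begin{equation}\label{Hdot}
\dot H=KF\chi(\cdot,0)+\cK\dot H .
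\end{equation}
The kernel is non-negative, so the Neumann series shows that $\dot H\ge0$. Being bounded,
$H$ increases to a limit $h\ge F$.

Let $\mu=\sqrt{s^2+h^2}$ and $z_*=(\mu-s)/h$, so that $|z_*|\le1$. Then
\begin{equation*}
\partial_t(z-z_*)=-\big[s+\tfrac12H(z+z_*)\big](z-z_*)+\tfrac12(H-h)(1-z_*^2).
\end{equation*}
On the line $\rRe s=\gamma$ the bracket has real part at least one. Thus $z\to z_*$ and
$G(t,t-u;s)\to\frac12(1-z_*^2)e^{-\mu u}$ on that line.

We apply dominated convergence there and move the contour back to real $\omega$. For
$|\omega|<h$ we have $z_*=(\sqrt{h^2-\omega^2}+i\omega)/h$. For $|\omega|>h$ we have
$z_*=ia\operatorname{sgn}\omega$ and $\mu=-i\Omega\operatorname{sgn}\omega$. We obtain
$r(t)\to\rho(h)$ and $\chi(t,t-u)\to\chi_h(u)$, with $\chi_h$ as in (\ref{chi}). In
particular (\ref{sc}) holds and $0\le\chi_h\le Ce^{-u}$.

The identity $\partial_hz_*=(1-z_*^2)/2\mu$, integrated along the shifted line, gives
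$\hat\chi(0)=\rho'(h)$. By (\ref{rho}), $\rho(h)/h$ is decreasing. So the root of
(\ref{sc}) is unique, and $q\le K\rho(h)/h=1-F/h$.

It remains to find the rate of convergence. Fix $q_1\in(q,1)$. By (\ref{decay}) and
dominated convergence, there are $\alpha\in(0,1)$ and $t_1$ such that
$K\int_0^t\chi(t,t-u)e^{\alpha u}du\le q_1$ for $t\ge t_1$. Consider the functions
$f(t)=e^{A\min(t,t_1)-\alpha't}$, with $\alpha'=0$ or $\alpha'=\alpha$. They satisfy
$\cK f\le q_1f$ for $t\ge t_1$. For $t\le t_1$ the same follows from (\ref{decay}) if $A$
is large. Iterating, we get
\begin{equation}\label{power}
\cK^n1\le Cq_1^n,\qquad \cK^ne^{-\alpha t}\le Cq_1^ne^{-\alpha t}.
\end{equation}
By (\ref{Hdot}), $\dot H\le Ce^{-\alpha t}$. This completes the proof.

\subsection{Single oscillator covariance}

Let $c(t,t')$ be the covariance of $\cos\phi(t)$ and $\cos\phi(t')$. We show that
\begin{equation}\label{clim}
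\lim_{t_0\to\infty}c(t_0+t,t_0+t')=v_q+c_0(t-t'),\qquad
c_0(t)=\int_0^\infty S(\nu)\cos\nu t\,d\nu .
\end{equation}

First let $|\omega|<h$. The limiting flow has one stable and one unstable rest point. At
late times the velocity outside small neighborhoods of these points is directed towards the
stable one. So each trajectory converges to one of the two. At most one initial phase can lead
to the unstable point, because trajectories near it separate exponentially. Thus
$\cos\phi\to\sqrt{1-\omega^2/h^2}$ almost surely.

For $|\omega|>h$ define an angle $\psi$ by
\begin{equation}\label{mob}
e^{i\phi}=\frac{e^{i\psi}+z_*}{1+\bar z_*e^{i\psi}}
=z_*+(1-a^2)\sum_{n\ge1}(-\bar z_*)^{n-1}e^{in\psi}.
\end{equation}
In the constant field $h$ this angle rotates uniformly. In the field $H(t)$ it obeys
$\dot\psi=\Omega\operatorname{sgn}\omega+O(h-H)$, with a constant that depends on $\omega$.
Since $h-H$ is integrable, $\psi(t)=\Omega t\operatorname{sgn}\omega+\psi_\infty+o(1)$.

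Insert (\ref{mob}) into $\cos\phi(t_0+t)\cos\phi(t_0+t')$. The series converges uniformly for
$|\omega|\ge h+\epsilon$, and the remaining drifting frequencies contribute $O(\epsilon)$. The
variable $\Omega$ has a density. By the Riemann--Lebesgue lemma, every term that oscillates with
$t_0$ averages to zero. As $\rRe z_*=0$, what survives is
$\frac12(1-a^2)^2\sum_na^{2n-2}\cos n\Omega(t-t')$. Integration over $\omega$ gives (\ref{S}) and
(\ref{clim}).

We record two further properties. First, $\int\nu^4S\,d\nu<\infty$, because the second time
derivative of $\cos\phi$ in a constant field is $O(1+\omega^2)$.

Second, $(1-a^2)^2a^{2n-2}$ is unimodal in $\Omega$, with maximum at most $4/(n+1)^2$. The factor
$g(\omega)\Omega/\omega$ has bounded variation. Hence $w_n$ has total variation $O(n^{-2})$, and it
vanishes at both ends. Integrating by parts in
$c_0(t)=\sum_n\int w_n(\Omega)\cos(n\Omega t)\,d\Omega$ gives $c_0(t)=O(1/t)$.

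\section{Fluctuations over a finite time}\label{app:clt}

Fix a time horizon $t_*$. In this Appendix the constants may depend on $t_*$, $K$, $F$ and the
bound in (G2), but not on $N$. Inequalities between vectors are meant entrywise.

We use the Efron--Stein inequality~\cite{ES}. If $f$ is a function of independent variables, and
$\partial_lf$ is its change when the $l$th variable is replaced by an independent copy, then
$\operatorname{Var}f\le\frac12\sum_l\av{|\partial_lf|^2}$. Here the $l$th variable is
$(\omega_l,\theta_l(0))$.

\emph{Step 1: comparison with independent oscillators.} Let $\phi_j$ solve (\ref{mf}) with the data
of oscillator $j$, and put $Z_j=\sum_kW_{jk}e^{i\theta_k}$. Then
\begin{equation*}
\dot\theta_j=\omega_j+\rIm[(F+KZ_j)e^{-i\theta_j}],\qquad
\dot\phi_j=\omega_j+\rIm[(F+Kr)e^{-i\phi_j}].
\end{equation*}
We have
$|Z_j-r|\le\sum_kW_{jk}|\theta_k-\phi_k|+|\sum_kW_{jk}(e^{i\phi_k}-r)|$. The last sum has independent
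centered terms, so its mean square is at most $\delta$. Gronwall's inequality, applied to the maximum
over $j$ of the root mean square errors, gives
\begin{equation}\label{chaos}
\av{|\theta_j-\phi_j|^2}+\av{|Z_j-r|^2}\le C\delta\qquad\text{for all }j\text{ and }t\le t_* .
\end{equation}

\emph{Step 2: influence of one node.} Resample node $l$, and mark the new solutions by a tilde. Put
$u_j=e^{i\tilde\theta_j}-e^{i\theta_j}$, and $\eta_j=\tilde\theta_j-\theta_j$ for $j\ne l$. Then
$|u_l|\le2$. For $j\neq l$, Gronwall's inequality gives
$|u_j|\le|\eta_j|\le C\int_0^t(W|u|)_j\,dt'$.

Hence $|u(t)|\le2e^{CtW}e_l$, where $e_l$ is the $l$th unit vector. With $U=We^{Ct_*W}$ we obtain the
deterministic bounds
\begin{equation}\label{infl}
|\eta_j|,\ |(Wu)_j|\le CU_{jl},\qquad U_{jl}\le C\delta,\qquad
\sum_j\big(|u_j|+|(Wu)_j|\big)\le2B_l .
\end{equation}
Here $B=(I+W^{\mathsf T})e^{Ct_*W^{\mathsf T}}\one$, and we used $(W^n)_{jl}\le\delta$ for $n\ge1$. By (G2)
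and Minkowski's inequality, $\sum_lB_l^p\le CN$.

\emph{Step 3: linearization.} For $j\ne l$, the estimates (\ref{chaos}) and (\ref{infl}) give
\begin{equation*}
\dot\eta_j=-H\eta_j\cos\phi_j+K\rIm[(Wu)_je^{-i\phi_j}]+O(\sqrt\delta\,U_{jl}),\qquad
u_j=ie^{i\phi_j}\eta_j+O(\sqrt\delta\,U_{jl}).
\end{equation*}
The errors are measured in mean absolute value. Also $u_l=f_l+O(\sqrt\delta)$, where
$f_l=e^{i\tilde\phi_l}-e^{i\phi_l}$.

Let $J_j$ be the factor $J$ of (\ref{resp}) along $\phi_j$. Define real-linear maps of $\mathbb C$ by
\begin{equation*}
P_j(t,t')\,\zeta=ie^{i\phi_j(t)}J_j(t,t')\rIm[\zeta e^{-i\phi_j(t')}].
\end{equation*}
They are bounded, and they are independent and identically distributed in $j$. With
$P=\operatorname{diag}(P_j)$, solving the equation for $\eta_j$ yields
\begin{equation}\label{lin}
u(t)=f_l(t)e_l+K\int_0^tP(t,t')Wu(t')\,dt'+\varepsilon(t),\qquad
\av{|\varepsilon(t)|}\le C\sqrt\delta\,(I+U)e_l .
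\end{equation}
In the $l$th component the integral is $O(\delta)$, and it has been absorbed in the error.

Let $u^0$ solve (\ref{lin}) with $\varepsilon=0$. Then
$\av{|u-u^0|}\le C\sqrt\delta\,e^{Ct_*W}(I+U)e_l$. Since $W\one=\one$, the sum of these errors over all
$j$ and $l$ is at most $C\sqrt\delta\,N$.

\emph{Step 4: averaging the response.} Iteration of (\ref{lin}) gives
\begin{equation*}
\sum_ju_j^0(t)=\sum_{n\ge0}K^n\int_{t=t_1>\dots>t_{n+1}>0}
y_l^{(n)}f_l(t_{n+1})\,dt_2\cdots dt_{n+1}.
\end{equation*}
Here $y_l^{(0)}$ is the identity map, and
$y^{(n)}_l=\sum_jy_j^{(n-1)}P_j(t_n,t_{n+1})W_{jl}$.

Let $\bar P=\av{P_j}$ and $\Pi_n=\bar P(t_1,t_2)\cdots\bar P(t_n,t_{n+1})$. We have the exact decomposition
\begin{equation*}
y_l^{(n)}-b_l^{(n)}\Pi_n=\sum_j\big(y_j^{(n-1)}-b_j^{(n-1)}\Pi_{n-1}\big)P_jW_{jl}
+\Pi_{n-1}\sum_jb_j^{(n-1)}(P_j-\bar P)W_{jl}.
\end{equation*}
The last sum has independent centered terms. For
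$d_n=\sum_l\av{\|y_l^{(n)}-b_l^{(n)}\Pi_n\|}$, the Cauchy--Schwarz inequality and (G2) therefore give
\begin{equation*}
d_n\le Cd_{n-1}+C^n\Big[N\sum_{j,l}\big(b_j^{(n-1)}W_{jl}\big)^2\Big]^{1/2}
\le Cd_{n-1}+C^n\sqrt\delta\,N .
\end{equation*}
As $d_0=0$, we get $d_n\le nC^n\sqrt\delta\,N$. This is summable against the volume $t^n/n!$ of the time
integral.

By reflection symmetry, $\bar P$ does not mix real and imaginary parts. On real parts it acts as
multiplication by $\chi(t,t')$. Define
\begin{equation}
L(t)=\sum_l\sum_{n\ge0}b_l^{(n)}\,\cK^n[\cos\phi_l-r](t),\qquad V(t)=N\rRe Z(t)-L(t).
\end{equation}
Steps 3 and 4 show that $\sum_l\av{|\partial_lV|}\le C\sqrt\delta\,N$.

\emph{Step 5: the Gaussian limit.} We also have $|\partial_lV|\le CB_l$, after enlarging the constant in
$B$ if necessary. H\"older's inequality and the Efron--Stein inequality then give
\begin{equation*}
\operatorname{Var}V\le\Big(\sum_l\av{|\partial_lV|}\Big)^{\frac{p-2}{p-1}}
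\Big(\sum_l\av{|\partial_lV|^p}\Big)^{\frac1{p-1}}=o(N).
\end{equation*}
The process $L$ is a sum of independent centered terms bounded by $CB_l$, so Lyapunov's condition holds.

By (G3), the finite-dimensional distributions of $\sqrt N\rRe(Z-\av Z)$ converge to those of
\begin{equation}\label{Yfin}
\hat Y=\sum_{n\ge0}\cK^n\Xi_n,\qquad \av{\Xi_m(t)\,\Xi_n(t')}=\Lambda_{mn}\,c(t,t'),
\end{equation}
where the $\Xi_n$ are centered and jointly Gaussian.

\emph{Step 6: tightness and the modulus.} Resampling node $l$ changes $N\dot Z$ by at most
\begin{equation*}
C\sum_j(1+|\omega_j|)\big(|u_j|+|(Wu)_j|\big)+|\omega_l|+|\tilde\omega_l| .
\end{equation*}
By the deterministic bounds of Step 2, this has root mean square at most $CB_l$. So
$\sqrt N(Z-\av Z)$ and its time derivative have bounded variance. This gives tightness in the uniform
norm, and also $\av{\sup_t|Z-\av Z|^2}\le C/N$.

The mean $\av{Z(t)}$ is real by symmetry and tends to $r(t)$ uniformly. For large $t_0$ it is bounded away
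from zero on $[t_0,t_*]$. There $0\le|Z|-\rRe Z\le C|Z-\av Z|^2$. Hence $Y_N$ and
$\sqrt N\rRe(Z-\av Z)$ differ by $O(N^{-1/2})$ in mean, uniformly on this interval. We conclude that $Y_N$
converges in distribution to $\hat Y$ on $[t_0,t_*]$.

\section{The steady state}\label{app:ss}

The covariance of (\ref{Yfin}) is
$\sum_{m,n}\Lambda_{mn}(\cK^m\otimes\cK^n)c$. By (\ref{power}), its terms are bounded by $Cq_1^{m+n}$,
uniformly in time.

Shift both time arguments by $t_0$ and let $t_0\to\infty$. In each term we may use dominated convergence, by
(\ref{decay}). The kernel becomes $\chi_h$, and $c$ becomes $v_q+c_0$ by (\ref{clim}). Each factor $\cK$ thus
turns into a convolution with $K\chi_h$, which multiplies the spectrum by $K\hat\chi$ or by its conjugate.
Summing with (\ref{Lambda}) gives
\begin{equation}\label{cov}
\lim_{t_0\to\infty}\av{\hat Y(t_0+t)\hat Y(t_0+t')}
=v_q\Lambda(q)+\int_0^\infty S(\nu)\Lambda\big(K\hat\chi(\nu)\big)\cos\nu(t-t')\,d\nu .
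\end{equation}
This is the covariance of $\xi+X$.

For tightness, write $\hat Y=\Xi_0+\cK\hat Y_1$ with $\hat Y_1=\sum_n\cK^n\Xi_{n+1}$. By (\ref{power}), the
variance of $\hat Y_1$ is bounded uniformly in time. The variance of $\dot\Xi_0$ is at most
$\av{\dot\phi^2}\le C$. By (\ref{decay}), the derivative of $\hat Y$ then has uniformly bounded variance. Hence
the shifted Gaussian processes converge in distribution on bounded intervals.

The function $\Lambda(K\hat\chi)$ is bounded, so $X$ has a finite fourth spectral moment. It therefore has
continuously differentiable paths.

Finally, the covariance of $X$ is the convolution of $c_0$ with a finite measure. The first absolute moment of
this measure is at most $C\sum_{m,n}(m+n)q^{m+n}<\infty$. Since $c_0$ is bounded and $O(1/t)$, the covariance of
$X$ is $O(1/t)$ too. This completes the proof of Theorem~\ref{thm:clt}.

\begin{thebibliography}{99}
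\bibitem{BP} J. M. Beggs and D. Plenz, J. Neurosci. \textbf{23}, 11167 (2003).
\bibitem{MM} P. Moretti and M. A. Mu\~noz, Nat. Commun. \textbf{4}, 2521 (2013).
\bibitem{VMM} P. Villegas, P. Moretti, and M. A. Mu\~noz, Sci. Rep. \textbf{4}, 5990 (2014).
\bibitem{OK} G. \'Odor and J. Kelling, Sci. Rep. \textbf{9}, 19621 (2019).
\bibitem{BVBM} V. Buend\'ia, P. Villegas, R. Burioni, and M. A. Mu\~noz,
\emph{The broad edge of synchronisation: Griffiths effects and collective phenomena in brain networks},
arXiv:2109.11783.
\bibitem{TD} J. Touboul and A. Destexhe, Phys. Rev. E \textbf{95}, 012413 (2017).
\bibitem{PS} V. Priesemann and O. Shriki, PLoS Comput. Biol. \textbf{14}, e1006081 (2018).
\bibitem{MNS} M. C. Morrell, I. Nemenman, and A. J. Sederberg,
\emph{Neural criticality from effective latent variables}, arXiv:2301.00759.
\bibitem{Bouchaud} J.-P. Bouchaud, J. Phys. I France \textbf{2}, 1705 (1992).
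\bibitem{OPDK} G. \'Odor, I. Papp, S. Deng, and J. Kelling,
\emph{Synchronization transitions on connectome graphs with external force}, arXiv:2301.04951.
\bibitem{SK} S. Shinomoto and Y. Kuramoto, Prog. Theor. Phys. \textbf{75}, 1105 (1986);
H. Sakaguchi, Prog. Theor. Phys. \textbf{79}, 39 (1988).
\bibitem{Daido} H. Daido, J. Stat. Phys. \textbf{60}, 753 (1990).
\bibitem{HCTP} H. Hong, H. Chat\'e, L.-H. Tang, and H. Park, Phys. Rev. E \textbf{92}, 022122 (2015).
\bibitem{OG} O. E. Omel'chenko and G. A. Gottwald,
\emph{Mean-field approach to finite-size fluctuations in the Kuramoto-Sakaguchi model}, arXiv:2511.03700.
\bibitem{BH} W. Braun and K. Hepp, Commun. Math. Phys. \textbf{56}, 101 (1977).
\bibitem{SY} M. Shkolnikov and L. C. Yeung,
\emph{Universal central limit theorem for non-exchangeable interacting diffusions}, arXiv:2607.07598.
\bibitem{FFM} N. Feldheim, O. Feldheim, and S. Muirhead,
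\emph{Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin},
arXiv:2605.20587, Theorem 3(iv).
\bibitem{LLR} M. R. Leadbetter, G. Lindgren, and H. Rootz\'en,
\emph{Extremes and Related Properties of Random Sequences and Processes} (Springer, 1983).
\bibitem{Prekopa} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973).
\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels,
\emph{Regular Variation} (Cambridge University Press, 1987).
\bibitem{OA} E. Ott and T. M. Antonsen, Chaos \textbf{18}, 037113 (2008).
\bibitem{MMS} S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos \textbf{19}, 043104 (2009).
\bibitem{SSV} R. L. Schilling, R. Song, and Z. Vondra\v cek,
\emph{Bernstein Functions}, 2nd ed. (De Gruyter, 2012).
\bibitem{ES} B. Efron and C. Stein, Ann. Statist. \textbf{9}, 586 (1981);
J. M. Steele, Ann. Statist. \textbf{14}, 753 (1986).
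\end{thebibliography}

\end{document}
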